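\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{mthm}{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\cA}{\mathcal A}
\newcommand{\CC}{\mathbb C}
\newcommand{\wt}{\widetilde}

\title{The second-order $R$-transform of a product, by factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short algebraic proof of the formula of Arizmendi, Lionni and
Sigarreta for the second-order $R$-transform of a product of two second-order
free random variables. We take the logarithm of a factorization due to Haagerup.
This yields three terms whose covariances can be read off from the definition of
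second-order freeness. Neither Kreweras complements nor formulas for cumulants of
products are used, and no condition is placed on the variables.
\end{abstract}

\section{Introduction}

Voiculescu's free probability describes the limiting spectra of sums and products
of large independent random matrices \cite{V91}. The fluctuations around these
limits are described by second-order freeness, due to Mingo and Speicher
\cite{MS06}. Collins, Mingo, \'Sniady and Speicher \cite{CMSS07} attached
second-order cumulants $\kappa^u_{p,q}$ to a random variable $u$, alongside its
free cumulants $\kappa_n^u$. They showed that the second of the two
$R$-transforms
\[
R_u(x)=\sum_{n\ge1}\kappa^u_n\,x^{n-1},\qquad
R_u(x,y)=\sum_{p,q\ge1}\kappa^u_{p,q}\,x^{p-1}y^{q-1}
\]
is, like the first, additive on sums of second-order free variables.

Products are harder. At first order they are governed by the $S$-transform
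\cite{V87} or, in terms of cumulants, by the Kreweras complement \cite{NS06}. At
second order, Vasilchuk \cite{Va} found the limiting covariance of traces of
resolvents for the product of two deterministic unitary matrices in Haar-random
relative position. For general second-order free $a$ and $b$, Mu\~noz George and
Perales \cite{MP25}, following \cite{CMSS07}, wrote $\kappa^{ab}_{p,q}$ as a sum
over non-crossing permutations weighted together with their Kreweras complements.
Arizmendi, Lionni and Sigarreta \cite{ALS26} recently evaluated the generating
series of this sum and obtained the following result.

\begin{mthm}[\cite{ALS26}]
Suppose that $a$ and $b$ are second-order free, and put
\[
C_1(x)=\sum_{n\ge0}\kappa_{n+1}(b,ab,\dots,ab)\,x^n,\qquad
C_2(x)=\sum_{n\ge0}\kappa_{n+1}(a,ba,\dots,ba)\,x^n .
\]
Then, as formal power series,
\begin{align*}
R_{ab}(x,y)={}&-\frac{\partial^2}{\partial x\,\partial y}
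\log\left(1-xy\,
\frac{R_a(xC_1(x))-R_a(yC_1(y))}{xC_1(x)-yC_1(y)}\cdot
\frac{R_b(xC_2(x))-R_b(yC_2(y))}{xC_2(x)-yC_2(y)}\right)\\
&+\big(xC_1(x)\big)'\big(yC_1(y)\big)'\,R_a\big(xC_1(x),yC_1(y)\big)\\
&+\big(xC_2(x)\big)'\big(yC_2(y)\big)'\,R_b\big(xC_2(x),yC_2(y)\big).
\end{align*}
\end{mthm}

The proof in \cite{ALS26} starts from the formula of \cite{MP25}. It decomposes
an annular permutation and its Kreweras complement simultaneously, and then sums
over the pieces. The purpose of this paper is to replace both the starting
formula and the decomposition by a one-line identity. With
$L_u(x)=1-x(u-R_u(x))$, it reads
\[
L_{ab}(x)=L_a\big(xC_1(x)\big)\,(1-\rho AB)\,L_b\big(xC_2(x)\big),
\]
where $\rho$ is a scalar series and $A$, $B$ are centered functions of $a$, $b$
respectively. Inside the covariance functional $\varphi_2$, the logarithm of this
product splits into three terms, and second-order freeness says that they are
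mutually orthogonal. They account for the three terms of the theorem.

The factorization is, up to normalization, the one behind Haagerup's proof of the
multiplicativity of the $S$-transform \cite{H97}; see also Lehner \cite{L01} for
the use of centered resolvents in computing spectra. The splitting of the
logarithm is the formal version of the multiplicativity of the Fuglede--Kadison
determinant \cite{FK52}. Our contribution is to combine the two at second order.
Beyond the definitions, the only input is the relation of \cite{CMSS07} between
the moments and cumulants of a \emph{single} variable. That relation may be taken
as the definition of $R_u(x,y)$, but we also include a short proof.

Section~\ref{s:def} fixes the definitions. Section~\ref{s:prelim} contains two
lemmas in which freeness plays no part, and Section~\ref{s:proof} proves the Main
Theorem. Section~\ref{s:app} restates the result as a multiplication rule. The
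Appendix proves the single-variable relation.

\section{First- and second-order freeness}\label{s:def}

We work in a second-order non-commutative probability space
$(\cA,\varphi,\varphi_2)$. Thus $\cA$ is a unital complex algebra, $\varphi$ is a
tracial linear functional with $\varphi(1)=1$, and $\varphi_2$ is a symmetric
bilinear form, tracial in each argument, with $\varphi_2(1,\cdot)=0$. An element
$u$ is \emph{centered} if $\varphi(u)=0$.

Let $\CC[a]$ and $\CC[b]$ be the unital subalgebras generated by $a$ and $b$. A
tuple is \emph{alternating} if its entries are taken from these two algebras in
turn. It is \emph{cyclically alternating} if, in addition, its length is even or
equal to one.

\begin{defn}[{\cite[Definition 6.3]{MS06}}]
The variables $a$ and $b$ are \emph{second-order free} if the following hold for
centered $u_i$ and $v_j$.
\begin{itemize}
\item[(F1)] $\varphi(u_1\cdots u_m)=0$ whenever $m\ge1$ and $(u_1,\dots,u_m)$ is
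alternating.
\item[(F2)] $\varphi_2(u_1,v_1)=0$ whenever $u_1\in\CC[a]$ and $v_1\in\CC[b]$.
\item[(F3)] If $(u_1,\dots,u_m)$ and $(v_1,\dots,v_n)$ are cyclically alternating
and $(m,n)\ne(1,1)$, then, with indices taken modulo $n$,
\[
\varphi_2(u_1\cdots u_m,\;v_n\cdots v_1)
=\delta_{m,n}\sum_{k=0}^{n-1}\prod_{i=1}^n\varphi(u_iv_{i+k}).
\]
\end{itemize}
\end{defn}

\paragraph{Formal series.}
All series are formal, in indeterminates that commute with $\cA$. We apply
$\varphi$ and $\varphi_2$ coefficientwise, so that (F1)--(F3) extend to series by
multilinearity. If $F$ has constant term $1$, then $F$ is invertible and
$\log F=-\sum_{n\ge1}(1-F)^n/n$. For a series $F=F(x)$ we write
\[
\wt F=F(y).
\]

\paragraph{Cumulants.}
Free cumulants are defined by
$\varphi(u_1\cdots u_n)=\sum_{\pi\in NC(n)}\kappa_\pi(u_1,\dots,u_n)$, where
$NC(n)$ is the set of non-crossing partitions and $\kappa_\pi$ has one factor for
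each block \cite{NS06}. For $u\in\cA$ we put $M_u(s)=\varphi((1-su)^{-1})$ and
define the power series
\[
T_u(x,y)=\sum_{p,q\ge1}\kappa^u_{p,q}\frac{x^py^q}{pq},\qquad
D_u(x,y)=\frac{R_u(x)-R_u(y)}{x-y},\qquad
E_u(x,y)=1-xyD_u(x,y).
\]
Note that $\partial_x\partial_yT_u(x,y)=R_u(x,y)$. The two quotients in the Main
Theorem are substitutions into $D_a$ and $D_b$, so they make sense even when
$C_1$ or $C_2$ is zero. The second-order cumulants of $u$ are characterized by
\begin{equation}\label{e:mc}
\sum_{p,q\ge1}\varphi_2(u^p,u^q)\frac{s^pt^q}{pq}=T_u(x,y)-\log E_u(x,y),
\qquad x=sM_u(s),\quad y=tM_u(t).
\end{equation}
This is the defining relation given in \cite[Section 2.2]{CMSS07}, integrated
once in each variable. It agrees with the definition by annular permutations; see
\cite[Section 6]{CMSS07} or the Appendix.

\section{Preliminary results}\label{s:prelim}

We begin with the familiar fact that a trace turns logarithms of products into
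sums.

\begin{lem}\label{l:log}
If $\tau$ is a tracial linear functional on $\cA$ and $F,G\in 1+x\cA[[x]]$, then
\[
\tau(\log(FG))=\tau(\log F)+\tau(\log G).
\]
\end{lem}

\begin{proof}
Termwise differentiation and traciality give $\tau(\log F)'=\tau(F^{-1}F')$.
Since $(FG)^{-1}(FG)'=G^{-1}(F^{-1}F')G+G^{-1}G'$, the two sides have the same
derivative. Both vanish at $x=0$.
\end{proof}

Next, for $u\in\cA$ we define two series with coefficients in $\CC[u]$:
\[
L_u(x)=1-x\big(u-R_u(x)\big),\qquad N_u(x)=\big(u-R_u(x)\big)L_u(x)^{-1}.
\]
They satisfy $L_u^{-1}=1+xN_u$. The next lemma restates the moment--cumulant
relations in terms of them.

\begin{lem}\label{l:one}
For all $u,v\in\cA$ the following hold.
\begin{itemize}
\item[\textbf{a)}] $\varphi(vL_u^{-1})=\sum_{n\ge0}\kappa_{n+1}(v,u,\dots,u)\,x^n$.
\item[\textbf{b)}] $R_u$ is the only $r\in\CC[[x]]$ with
$\varphi\big((1-x(u-r))^{-1}\big)=1$. In particular, $\varphi(N_u)=0$.
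\item[\textbf{c)}] $\varphi(N_u\wt N_u)=D_u/E_u$.
\item[\textbf{d)}] $\varphi_2(\log L_u,\log\wt L_u)=T_u-\log E_u$.
\end{itemize}
\end{lem}

\begin{proof}
Make the invertible change of variable $x=sM_u(s)$. Expand $\varphi(vu^m)$ in
cumulants and fix the block containing $v$. Each point of this block is followed
by a possibly empty gap, which carries an arbitrary non-crossing partition and so
contributes a factor $M_u(s)$. Hence
\[
\varphi\big(v(1-su)^{-1}\big)=M_u(s)\sum_{n\ge0}\kappa_{n+1}(v,u,\dots,u)\,x^n .
\]
Taking $v=u$ and multiplying by $s$ gives $M_u(s)-1=xR_u(x)$, that is,
\begin{equation}\label{e:L}
L_u(x)=M_u(s)\,(1-su).
\end{equation}
This proves a), and shows that $\varphi(L_u^{-1})=1$. If $L=1-x(u-r)$ also has
$\varphi(L^{-1})=1$, then
\[
0=\varphi(L_u^{-1}-L^{-1})=x\,(r-R_u)\,\varphi(L_u^{-1}L^{-1}).
\]
The last factor has constant term $1$, so $r=R_u$. This proves b).

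For c), multiply the identity $yL_u-x\wt L_u=(y-x)E_u$ by $L_u^{-1}\wt L_u^{-1}$,
apply $\varphi$, and cancel $y-x$. By b), the result is
\[
1=E_u\,\varphi(L_u^{-1}\wt L_u^{-1})=E_u\big(1+xy\,\varphi(N_u\wt N_u)\big),
\]
which is c) because $1-E_u=xyD_u$.

Finally, by \eqref{e:L}, $\log L_u$ differs from $-\sum_{p\ge1}s^pu^p/p$ by a
scalar series. As $\varphi_2$ vanishes on scalars, d) is exactly \eqref{e:mc}.
\end{proof}

\section{Proof of the Main Theorem}\label{s:proof}

Let $a$ and $b$ be second-order free. The proof has three steps: we factor
$L_{ab}$, compute the covariance of its logarithm, and simplify the answer.

Let $c_1,c_2\in\CC[[x]]$ be the solution of
\begin{equation}\label{e:sys}
c_1=R_b(xc_2),\qquad c_2=R_a(xc_1).
\end{equation}
It exists and is unique, since the coefficients of $x^n$ on the right involve
only coefficients of $c_1,c_2$ of degree less than $n$. Put
\[
U=xc_1,\quad V=xc_2,\quad W=xc_1c_2,\quad \rho=x+UV=x(1+W),\quad
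A=N_a(U),\quad B=N_b(V).
\]
By Lemma~\ref{l:one}\,b), the coefficients of $A$ and $B$ are centered elements
of $\CC[a]$ and $\CC[b]$ respectively.

The first lemma is Haagerup's factorization. It also recovers the first-order
relations of \cite[Proposition 4.2\,a), e)]{ALS26}, with no assumption on the
means of $a$ and $b$.

\begin{lem}\label{l:fact}
We have $C_1=c_1$, $C_2=c_2$, $R_{ab}(x)=c_1c_2$, and
\begin{equation}\label{e:fact}
L_{ab}(x)=L_a(U)\,(1-\rho AB)\,L_b(V).
\end{equation}
\end{lem}

\begin{proof}
Let $L$ be the right-hand side of \eqref{e:fact}, and set $a_0=a-c_2$ and
$b_0=b-c_1$. By \eqref{e:sys},
\[
L_a(U)=1-Ua_0,\qquad L_b(V)=1-Vb_0,\qquad L_a(U)A=a_0,\qquad BL_b(V)=b_0 .
\]
Therefore
\[
L=(1-Ua_0)(1-Vb_0)-\rho\,a_0b_0=1-x(c_1a_0+c_2b_0+a_0b_0)=1-x(ab-c_1c_2).
\]
Inverting the three factors of $L$ gives
\[
L^{-1}=L_b(V)^{-1}Z=(1+VB)Z,\qquad\text{where}\quad
Z=\sum_{n\ge0}\rho^n(AB)^n\,(1+UA).
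\]
Now $Z$ is $1$ plus a linear combination of alternating words in $A,B$ that begin
with $A$. By (F1), $\varphi(Z)=1$ and $\varphi(BZ)=0$. Thus $\varphi(L^{-1})=1$,
and Lemma~\ref{l:one}\,b) gives $R_{ab}(x)=c_1c_2$ and $L=L_{ab}$. Moreover
$b_0L^{-1}=BZ$, so Lemma~\ref{l:one}\,a) gives
\[
C_1=\varphi(bL^{-1})=\varphi(BZ)+c_1\varphi(L^{-1})=c_1 .
\]
Exchanging $a$ and $b$ gives $C_2=c_2$.
\end{proof}

From now on we abbreviate
\[
d_a=D_a(U,\wt U),\quad d_b=D_b(V,\wt V),\quad
e_a=E_a(U,\wt U),\quad e_b=E_b(V,\wt V),\quad P=xy\,d_ad_b .
\]
By Lemma~\ref{l:fact}, $1-P$ is the argument of the logarithm in the Main Theorem.

\begin{lem}\label{l:cov}
We have
\[
T_{ab}-\log E_{ab}=T_a(U,\wt U)+T_b(V,\wt V)-\log\big(e_ae_b-(1+W)(1+\wt W)P\big).
\]
\end{lem}

\begin{proof}
By Lemma~\ref{l:one}\,d), the left-hand side is
$\varphi_2(\log L_{ab},\log\wt L_{ab})$. Since $\varphi_2$ is tracial in each
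argument, \eqref{e:fact} and Lemma~\ref{l:log} allow us to replace $\log L_{ab}$
by
\[
\log L_a(U)\;+\;\log L_b(V)\;-\;\sum_{n\ge1}\frac{\rho^n}{n}(AB)^n,
\]
and likewise for $\log\wt L_{ab}$. The first two summands have coefficients in
$\CC[a]$ and $\CC[b]$, and centering them does not change $\varphi_2$. The third
is made of cyclically alternating words of length at least two in centered
letters. So all cross terms between the three summands vanish, by (F2) and (F3).

By Lemma~\ref{l:one}\,d), the first two diagonal terms are
$T_a(U,\wt U)-\log e_a$ and $T_b(V,\wt V)-\log e_b$. For the third, (F3) gives
\[
\varphi_2\big((AB)^m,(\wt A\wt B)^n\big)
=\delta_{m,n}\,n\,\big(\varphi(A\wt A)\,\varphi(B\wt B)\big)^n .
\]
Indeed, $n$ of the $2n$ rotations pair every $A$ with an $\wt A$ and every $B$
with a $\wt B$, while the others contain the factor $\varphi(A\wt B)=0$. Using
Lemma~\ref{l:one}\,c), the third diagonal term is therefore
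\[
\sum_{n\ge1}\frac1n\Big(\rho\wt\rho\,\frac{d_ad_b}{e_ae_b}\Big)^n
=-\log\Big(1-\frac{(1+W)(1+\wt W)P}{e_ae_b}\Big).
\]
The three diagonal terms add up to the claimed expression.
\end{proof}

What remains is an identity between scalar series.

\begin{lem}\label{l:scalar}
We have $e_ae_b-(1+W)(1+\wt W)P=(1-P)E_{ab}$.
\end{lem}

\begin{proof}
Write $\Delta f=(f-\wt f)/(x-y)$, so that $\Delta(fg)=f\Delta g+\wt g\Delta f$.
Applying $\Delta$ to \eqref{e:sys} gives
\[
\Delta c_1=d_b\,\Delta V=d_b(c_2+y\Delta c_2),\qquad
\Delta c_2=d_a\,\Delta U=d_a(\wt c_1+x\Delta c_1).
\]
Substituting each equation into the other, we get
\[
(1-P)\Delta c_1=c_2d_b+y\wt c_1d_ad_b,\qquad
(1-P)\Delta c_2=\wt c_1d_a+xc_2d_ad_b .
\]
By Lemma~\ref{l:fact},
$E_{ab}=1-xy\,\Delta(c_1c_2)=1-xy\,(c_1\Delta c_2+\wt c_2\Delta c_1)$. Hence
\[
(1-P)E_{ab}=1-U\wt Ud_a-V\wt Vd_b-(1+W+\wt W)P .
\]
On the other hand, since $UV=xW$,
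\[
e_ae_b=(1-U\wt Ud_a)(1-V\wt Vd_b)=1-U\wt Ud_a-V\wt Vd_b+W\wt WP .
\]
Subtracting the former equation from the latter proves the lemma.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Lemmas~\ref{l:cov} and~\ref{l:scalar} give
\begin{equation}\label{e:T}
T_{ab}(x,y)=-\log(1-P)+T_a(U,\wt U)+T_b(V,\wt V),
\end{equation}
where $U=xC_1(x)$ and $V=xC_2(x)$ by Lemma~\ref{l:fact}. Now apply
$\partial_x\partial_y$.
\end{proof}

\section{An application: a multiplicative form}\label{s:app}

Identity \eqref{e:T} is the integrated form of the theorem that is used for
finite free convolution in the appendix of \cite{ALS26}. When the means are
non-zero, it can be written as a multiplication rule. If $\varphi(u)\ne0$, let
$\chi_u$ be the compositional inverse of $xR_u(x)$, and put
\[
S_u(s,t)=\frac{\chi_u(s)-\chi_u(t)}{s-t}\,\exp T_u\big(\chi_u(s),\chi_u(t)\big).
\]
Then $S_u(s,0)=\chi_u(s)/s$ is the usual $S$-transform.

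\begin{cor}
If $a$ and $b$ are second-order free and $\varphi(a)\varphi(b)\ne0$, then
$S_{ab}(s,t)=S_a(s,t)\,S_b(s,t)$.
\end{cor}

\begin{proof}
Make the invertible change of variables $s=W$, $t=\wt W$. Since
$W=xR_{ab}(x)=UR_a(U)=VR_b(V)$, we have $\chi_{ab}(s)=x$, $\chi_a(s)=U$ and
$\chi_b(s)=V$. By \eqref{e:sys},
\[
(U-\wt U)(V-\wt V)(1-P)
=(xc_1-y\wt c_1)(xc_2-y\wt c_2)-xy(c_1-\wt c_1)(c_2-\wt c_2)=(x-y)(s-t).
\]
The claim follows by exponentiating \eqref{e:T}.
\end{proof}

\appendix
\section{The moment--cumulant relation for a single variable}

Here we derive \eqref{e:mc} from the combinatorial definition of
$\kappa^u_{p,q}$. The result and the decomposition are those of
\cite[Section 6]{CMSS07}, arranged as a double count. The definition is
\begin{equation}\label{e:comb}
\varphi_2(u^p,u^q)=\sum_{\pi\in S_{NC}(p,q)}\kappa^u_\pi
+\sum_{\substack{\pi_1\in NC(p)\\ \pi_2\in NC(q)}}\;
\sum_{\substack{I\in\pi_1\\ J\in\pi_2}}
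\kappa^u_{|I|,|J|}\,\kappa^u_{\pi_1\setminus\{I\}}\,\kappa^u_{\pi_2\setminus\{J\}} .
\end{equation}
The set $S_{NC}(p,q)$ consists of the annular non-crossing permutations
\cite{MN04}. Place $p$ points clockwise on the outer circle of an annulus and $q$
points counterclockwise on the inner circle. The cycles of $\pi$ must bound
disjoint, clockwise oriented discs in the annulus, and at least one of them must
be a \emph{through-cycle}, meaning that it meets both circles. Thus a
through-cycle runs through some points of one circle in cyclic order and then
through some points of the other, and the through-cycles lie side by side around
the annulus.

\begin{prop}
Formula \eqref{e:comb} implies \eqref{e:mc}.
\end{prop}

\begin{proof}
Call a point \emph{special} if it lies in a through-cycle (in the first sum) or
in $I$ or $J$ (in the second). Each special point is followed on its circle by a
possibly empty arc of non-special points. The remaining blocks form an arbitrary
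non-crossing partition of each arc. A special point together with its arc
therefore has generating series $x=sM_u(s)$ on the outer circle and $y=tM_u(t)$
on the inner one.

Let $\Sigma_{i,j}$ be the part of the second sum with $|I|=i$ and $|J|=j$. Mark a
point of $I$ and a point of $J$, in one of $ij$ ways. A marked term amounts to
the positions of the two marks ($pq$ choices) and the two lists of partitioned
arcs read from them. So
\[
ij\,\Sigma_{i,j}=pq\,[s^pt^q]\,\kappa^u_{i,j}\,x^iy^j .
\]

Let $\Sigma_r$ be the part of the first sum with $r$ through-cycles. One
through-cycle, with its arcs, has generating series
$\sum_{i,j\ge1}\kappa^u_{i+j}x^iy^j=xyD_u(x,y)$. Mark a through-cycle, in one of
$r$ ways. It enters each circle at a well-defined point. A marked term amounts to
the positions of these two points ($pq$ choices) and the clockwise list of the
through-cycles starting from the marked one, each recorded by its numbers of
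outer and inner points and its partitioned arcs. So
\[
r\,\Sigma_r=pq\,[s^pt^q]\,\big(xyD_u(x,y)\big)^r .
\]
Summing $\Sigma_{i,j}$ over $i,j\ge1$ and $\Sigma_r$ over $r\ge1$ gives
$\varphi_2(u^p,u^q)=pq\,[s^pt^q]\big(T_u(x,y)-\log E_u(x,y)\big)$.
\end{proof}

\end{document}
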